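\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{exa}[tw]{Example}

\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\bt}{\mathbb T}
\newcommand{\be}{\mathbb E}
\newcommand{\Nr}{\bn_0^r}
\newcommand{\alg}{\mathsf A}
\newcommand{\Hil}{\mathsf H}
\newcommand{\Kil}{\mathsf K}
\newcommand{\Gil}{\mathsf G}
\newcommand{\Uil}{\mathsf U}
\newcommand{\Xil}{\mathsf X}
\newcommand{\Yil}{\mathsf Y}
\newcommand{\Zil}{\mathsf Z}
\newcommand{\Pol}{\mathcal P}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\oner}{\{1,\ldots,r\}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
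\numberwithin{equation}{section}

\begin{document}

\title[And\^o's theorem for product systems]{On the validity of And\^o's theorem for product systems of $C^*$-correspondences and for higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\be$ be a product system of $C^*$-correspondences over $\Nr$. It is shown that all completely contractive representations of $\be$ have isometric dilations if and only if certain graphs on $\oner$, determined by the left supports of the correspondences $\be(e_i+e_j)$, contain no cycles. The systems for which dilations always exist up to similarity are also characterised. For finite strongly connected systems the von Neumann inequality with respect to the creation operators either holds with constant one or fails with every constant, and we determine which alternative occurs. It fails already for two row isometries of finite lengths at least two, whatever unitary commutation relation is imposed. For higher-rank graphs all three criteria are combinatorial.
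\end{abstract}

\maketitle

And\^o's theorem (\cite{And}) says that two commuting contractions dilate to two commuting isometries. As a consequence the norm of a polynomial in the contractions is dominated by the norm of the same polynomial in the shifts on the Hardy space of the bidisc. For three contractions the dilation may fail to exist (\cite{Par}) and the inequality may be false (\cite{Var}). By the recent preprint \cite{Tri} the inequality cannot be rescued by inserting a constant, so that a dilation need not exist even after a similarity.

Product systems of $C^*$-correspondences (\cite{Fow}) allow one to ask the same questions for row contractions, covariant representations of dynamical systems and families indexed by higher-rank graphs. Every completely contractive representation of a product system over $\Nr$ has an isometric dilation if $r=1$ (P.\,Muhly and B.\,Solel, \cite{MuS}) or $r=2$ (B.\,Solel, \cite{Soa}). For larger $r$ dilations have been constructed under positivity assumptions on the representation. Regular dilations are treated in \cite{Sob} and \cite{Sha}, and dilations arising from Poisson transforms by A.\,Skalski and J.\,Zacharias in \cite{SkZ} and by A.\,Skalski in \cite{Ska}. In this paper we determine the product systems for which no assumption on the representation is needed. There are three versions of the problem, concerning dilations, dilations up to similarity and the von Neumann inequality. For commuting contractions each has the answer $r\leq 2$; for product systems the three answers are different.

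For the first version we associate to an arbitrary product system a family of graphs on the set of colours $\oner$. They record which of the correspondences $\be(e_i+e_j)$ are supported on the left over the same part of the coefficient algebra. Theorem \ref{exact} states that all representations dilate if and only if all these graphs are forests. The closest earlier result is due to D.\,Op\v ela (\cite{Ope}): contractions which are required to commute only along the edges of a given graph can always be dilated precisely when that graph is a forest. A.\,Vernik (\cite{Ver}) extended Op\v ela's dilation theorem to product systems. In those papers the graph specifies the semigroup. Here the semigroup is always $\Nr$, the graphs are invariants of an individual system and vary over the coefficient algebra, and a counterexample has to be found in every system with a cycle. Counterexamples for particular systems go back to \cite{Par} and, for the triple tensor power of the upper triangular matrices, to \cite{PaP}. Our proof does not use the theorems of And\^o and Solel, and contains them as the case $r=2$.

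Up to similarity the cycles become invisible, and the only obstruction is the presence of nonzero fibres arbitrarily far out in three directions (Theorem \ref{similar}). To see that this is an obstruction we combine the theorem of \cite{Tri} with a construction of O.\,Shalit (\cite{Sha}).

The third version asks whether every representation is dominated by the creation operators on the Fock space. This is true for a single row contraction (G.\,Popescu, \cite{Poa}), and for representations admitting a Poisson transform. K.\,Davidson, S.\,Power and D.\,Yang showed by an example in \cite{DPY} that in rank two the inequality with constant one can fail; see also \cite[Example 5.2]{DoK}, and \cite{Pob} for And\^o-type inequalities of a different form. We settle the question for all finite strongly connected systems, a class which includes all product systems of nonzero finite-dimensional Hilbert spaces. The inequality holds with constant one if $r=1$, or if $r=2$ and one of the two generating correspondences is invertible. In all other cases it fails with every constant (Theorem \ref{fock}). If the fibres grow exponentially in two directions, it fails for an \emph{isometric} representation, and the constant grows at least as the fourth root of the degree (Theorem \ref{growth}). For commuting contractions the growth is at most polylogarithmic (\cite{Har}).

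The paper is organised as follows. Section 1 fixes the language and gives a criterion for the existence of a dilation. Sections 2, 3 and 4 treat the three problems in turn, and Section 5 translates the answers into statements on higher-rank graphs. The result of \cite{Tri} is used only for one implication in Theorem \ref{similar} and for the last case in the proof of Theorem \ref{fock}. Theorems \ref{exact} and \ref{growth}, and all statements in rank two, are independent of it.

Throughout, $\bn_0=\{0,1,2,\ldots\}$, $r\in\bn$ and $e_1,\ldots,e_r$ are the generators of $\Nr$. For $n\in\mathbb Z^r$ we put $|n|=\sum_i n_i$ and denote the positive part of $n$ by $n_+$. If $t$ is a commuting tuple and $n\in\Nr$, then $t^n=\prod_i t_i^{n_i}$. The supremum of the modulus of a polynomial $p$ over the polydisc is written $\|p\|_\infty$.

\section{Product systems, their representations and dilations}

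Let $\alg$ be a $C^*$-algebra. All $C^*$-correspondences over $\alg$ are assumed to be essential as left modules; they may be zero. A \emph{product system} $\be$ over $\Nr$ consists of correspondences $\be(n)$, $n\in\Nr$, with $\be(0)=\alg$, and of associative unitary identifications $\be(m)\ot\be(n)=\be(m+n)$, given by the module actions when $m$ or $n$ is $0$. They make the algebraic direct sum $\Pol=\bigoplus_n\be(n)$ a graded algebra.

An \emph{$\alg$-space} is a Hilbert space $\Hil$ with a nondegenerate representation $\sigma$ of $\alg$, and a \emph{morphism} is a bounded intertwiner. For an $\alg$-space $\Hil$ and a morphism $S$ put
\[E_n\Hil=\be(n)\ot_\sigma\Hil,\qquad E_nS=I_{\be(n)}\ot S.\]
The functor $E_n$ preserves adjoints and direct sums, and is weakly continuous on bounded sets of morphisms. We identify $E_mE_n$ with $E_{m+n}$. For colours $i,j\in\oner$ the subscripts $e_i$ and $e_i+e_j$ are shortened to $i$ and $ij$.

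\begin{deft}
A (completely contractive) \emph{representation} of $\be$ on an $\alg$-space $\Hil$ is a family of contractive morphisms $T_n:E_n\Hil\to\Hil$ such that $T_0=I$ and $T_{m+n}=T_m(E_mT_n)$. It is \emph{isometric} if all $T_n$ are isometries. An \emph{isometric dilation} of $T$ is an isometric representation $V$ on an $\alg$-space $\Kil\supset\Hil$ such that
\[P_\Hil V_n=T_n(E_nP_\Hil),\qquad n\in\Nr.\]
\end{deft}

These are the usual notions, written in terms of the maps denoted by $\widetilde T(n)$ in \cite{Sob} and \cite{Ska}. To specify a representation it suffices to give contractive morphisms $T_1,\ldots,T_r$ with $T_i(E_iT_j)=T_j(E_jT_i)$. The formula $T(\xi)h=T_n(\xi\ot h)$, $\xi\in\be(n)$, defines a homomorphism $T:\Pol\to B(\Hil)$, which we also apply entrywise to matrices. Two representations are \emph{similar} if these homomorphisms are similar.

If $\Uil$ is a faithful $\alg$-space, the natural inclusions define an isometric representation $L$ on $\bigoplus_nE_n\Uil$, the \emph{Fock representation}. If $T$ is a representation on $\Hil$ and $t$ is a commuting $r$-tuple of contractions on a Hilbert space $\Gil$, then $T\ot t:=(T_n\ot t^n)_n$ is a representation on $\Hil\ot\Gil$. Shorter tuples $t$ are completed by zeros.

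\begin{lem}\label{limit}
Let $T$ be a representation on $\Hil$. Suppose that there are isometric representations $V^{(N)}$ on $\Kil_N$ and isometric morphisms $J_N:\Hil\to\Kil_N$ such that $J_N^*V_n^{(N)}(E_nJ_N)\to T_n$ weakly as $N\to\infty$, for each $n\in\Nr$. Then $T$ has an isometric dilation.
\end{lem}

\begin{proof}
Let $G(m,n):E_n\Hil\to E_m\Hil$ be the weak limit, along a fixed free ultrafilter, of the contractions $(V^{(N)}_m(E_mJ_N))^*V^{(N)}_n(E_nJ_N)$. This is a positive definite kernel of morphisms, and
\[G(0,n)=T_n,\qquad G(p+m,p+n)=E_pG(m,n).\]
The Kolmogorov construction gives an $\alg$-space $\Kil$ and morphisms $W_n:E_n\Hil\to\Kil$ whose ranges are total and which satisfy $W_m^*W_n=G(m,n)$. By the second identity above, the formula $V_p(E_pW_n)=W_{p+n}$ defines isometric morphisms $V_p:E_p\Kil\to\Kil$. They clearly form a representation. Finally $W_0$ is an isometry and
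\[W_0^*V_p(E_pW_n)=T_{p+n}=T_p(E_pW_0^*)(E_pW_n).\]
Thus $V$ dilates $T$ once $\Hil$ is identified with $W_0\Hil$.
\end{proof}

\section{Product systems all of whose representations have isometric dilations}

Each $\alg$-space is a normal $\alg^{**}$-module, and morphisms commute with $\alg^{**}$. Let $\Uil$ be the space of the universal representation of $\alg$. The \emph{left support} of $\be(n)$ is the smallest central projection $z_n\in\alg^{**}$ which acts as the identity on $E_n\Uil$. Every $\alg$-space $\Hil$ embeds in a multiple of $\Uil$, so $z_n$ acts as the identity on $E_n\Hil$ as well. For a simple graph $\Gamma$ with vertex set $\oner$ put
\[z_\Gamma=\prod_{\{i,j\}\in\Gamma}z_{ij}\prod_{\{i,j\}\notin\Gamma}(1-z_{ij}),\]
the products being taken over two-element sets. These central projections are mutually orthogonal and add up to $1$.

\begin{deft}
A graph $\Gamma$ is a \emph{colour graph} of $\be$ if $z_\Gamma\neq0$.
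\end{deft}

Forests enter through the following amalgamation lemma.

\begin{lem}\label{amalg}
Let $\Gamma$ be a forest on $\oner$. Let $\Hil$, $\Xil_i$ and $\Xil_{ij}=\Xil_{ji}$ \textup{(}$i\neq j$\textup{)} be $\alg$-spaces, with $\Xil_{ij}=0$ for $\{i,j\}\notin\Gamma$. Suppose that isometric morphisms $u_{ij}:\Xil_{ij}\to\Xil_i$ and contractive morphisms $R_i:\Xil_i\to\Hil$ satisfy $R_iu_{ij}=R_ju_{ji}$. Then there are an $\alg$-space $\Yil$ and isometric morphisms $v_i:\Xil_i\to\Hil\oplus\Yil$ such that $P_\Hil v_i=R_i$ and $v_iu_{ij}=v_ju_{ji}$.
\end{lem}

\begin{proof}
Put $\Delta_i=(I-R_i^*R_i)^{1/2}$. It suffices to find morphisms $y_i:\Xil_i\to\Yil$ with $y_i^*y_i=\Delta_i^2$ and $y_iu_{ij}=y_ju_{ji}$, and to set $v_i\xi=R_i\xi\oplus y_i\xi$. Order the vertices so that each has at most one earlier neighbour, and treat them in turn, starting from $\Yil=0$.

If $j$ has an earlier neighbour $i$, then for $\xi\in\Xil_{ij}$
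\[\|\Delta_ju_{ji}\xi\|^2=\|\xi\|^2-\|R_iu_{ij}\xi\|^2=\|y_iu_{ij}\xi\|^2.\]
Hence $\Delta_ju_{ji}\xi\mapsto y_iu_{ij}\xi$ defines an isometric morphism into $\Yil$ from the $\alg$-subspace $\Zil=\overline{\Delta_ju_{ji}\Xil_{ij}}$ of $\Xil_j$. If $j$ has no earlier neighbour, take $\Zil=0$. Replace $\Yil$ by $\Yil\oplus(\Xil_j\ominus\Zil)$, extend the isometry by the identity to $\iota:\Xil_j\to\Yil$, and put $y_j=\iota\Delta_j$.
\end{proof}

\begin{tw}\label{exact}
Let $\be$ be a product system of $C^*$-correspondences over $\Nr$. Every representation of $\be$ has an isometric dilation if and only if every colour graph of $\be$ is a forest.
\end{tw}

\begin{proof}
Assume that the colour graphs are forests, and let $T$ be a representation on $\Hil$. We construct $\alg$-spaces $\Kil_l$, coisometric morphisms $P_l:\Kil_l\to\Hil$ and isometric morphisms $V_{i,l}:E_i\Kil_l\to\Kil_{l+1}$, for $l\geq0$, such that
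\begin{equation}\label{levels}
P_{l+1}V_{i,l}=T_i(E_iP_l),\qquad V_{i,l}(E_iV_{j,l-1})=V_{j,l}(E_jV_{i,l-1}).
\end{equation}
Start with $\Kil_0=\Hil$ and $P_0=I$, and let all objects with index $-1$ be zero. Given $\Kil_l$, $P_l$ and the maps $V_{i,l-1}$, put
\[\Xil_i=E_i\Kil_l,\quad \Xil_{ij}=E_{ij}\Kil_{l-1},\quad u_{ij}=E_iV_{j,l-1},\quad R_i=T_i(E_iP_l).\]
Then $R_iu_{ij}=T_{ij}(E_{ij}P_{l-1})=R_ju_{ji}$. All these spaces and morphisms split along the projections $z_\Gamma$, and $z_\Gamma\Xil_{ij}=0$ if $\{i,j\}\notin\Gamma$. Apply Lemma \ref{amalg} to each summand and take the direct sum. With $\Kil_{l+1}=\Hil\oplus\Yil$, $P_{l+1}=P_\Hil$ and $V_{i,l}=v_i$ we obtain \eqref{levels}.

The maps $V_i=\bigoplus_lV_{i,l}$ define an isometric representation on $\Kil=\bigoplus_l\Kil_l$. Moreover $V_n$ maps $E_n\Kil_l$ into $\Kil_{l+|n|}$, and $P_{l+|n|}V_n=T_n(E_nP_l)$ there. The isometries $J_Nh=N^{-1/2}\bigoplus_{l<N}P_l^*h$ therefore satisfy
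\[J_N^*V_n(E_nJ_N)=(1-|n|/N)\,T_n,\qquad N\geq|n|.\]
By Lemma \ref{limit}, $T$ has an isometric dilation.

Conversely, let a colour graph $\Gamma$ contain a cycle. Relabel the colours so that the cycle is $1,2,\ldots,k$, where $k\geq3$, and read the indices $a,b$ modulo $k$. Put $\Zil=z_\Gamma\Uil\neq0$. Since $z_\Gamma\leq z_{a,a+1}$, the space $\Zil$ embeds in a multiple of $E_{a,a+1}\Uil$. So there are $\alg$-spaces $\Uil_a$ and isometric morphisms $\iota_a:\Zil\to E_{a,a+1}\Uil_a$.

Let $\omega_1=-1$ and $\omega_2=\cdots=\omega_k=1$. Choose $g_1,\ldots,g_k\in\bc^k$ with
\[\|g_a\|^2=\tfrac23,\qquad\langle g_{a-1},g_a\rangle=-\tfrac13\omega_a,\]
and with the remaining scalar products equal to zero. This is possible since the prescribed Gram matrix is diagonally dominant. Define $B_a:E_{a,a+1}\Uil_a\to\Zil\ot\bc^k$ by $B_a\xi=\iota_a^*\xi\ot g_a$. The Gram matrix of the pair $g_{a-1},g_a$ has norm $1$, so
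\begin{equation}\label{row}
B_{a-1}B_{a-1}^*+B_aB_a^*\leq I.
\end{equation}
Consider the $\alg$-space
\[\Hil=(\Zil\ot\bc^k)\oplus\bigoplus_{b=1}^k\big(\Uil_b\oplus E_b\Uil_b\oplus E_{b+1}\Uil_b\big).\]
Define $T_a:E_a\Hil\to\Hil$ as follows. For $b=a-1,a$ it maps $E_a\Uil_b\subset E_a\Hil$ identically onto the summand $E_a\Uil_b$ of $\Hil$. It equals $B_a$ on $E_a(E_{a+1}\Uil_a)$ and $B_{a-1}$ on $E_a(E_{a-1}\Uil_{a-1})$, and vanishes on all other summands. By \eqref{row} it is a contraction. Put $T_i=0$ for $i>k$. For $i\neq j$ the map $T_i(E_iT_j)$ is zero unless $\{i,j\}=\{b,b+1\}$ for some $b$. In that case it equals $B_b$ on $E_{ij}\Uil_b$ and zero elsewhere. This description is symmetric in $i$ and $j$, so $T$ is a representation.

Suppose that $V$ is an isometric dilation of $T$. Fix a unit vector $\zeta\in\Zil$ and consider the unit vectors $x_a=V_{a,a+1}\iota_a\zeta$. Each $V_i$ agrees with $T_i$ on those vectors of $E_i\Hil$ whose norm is preserved by $T_i$. Consequently
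\[x_a\in V_a\big(E_a(E_{a+1}\Uil_a)\big),\qquad x_{a-1}\in V_a\big(E_a(E_{a-1}\Uil_{a-1})\big),\]
where $E_{a+1}\Uil_a$ and $E_{a-1}\Uil_{a-1}$ are different summands of $\Hil$. Hence $x_{a-1}\perp x_a$. On the other hand $x_a=\zeta\ot g_a+y_a$ with $y_a\perp\Hil$. It follows that $\|y_a\|^2=\frac13$ and $\langle y_{a-1},y_a\rangle=\frac13\omega_a$, that is, $y_a=\omega_ay_{a-1}$. Going round the cycle gives $y_k=-y_k$, a contradiction.
\end{proof}

As $E_{m+n}=E_mE_n$, we have $z_{m+n}\leq z_m$. Therefore, if $\be(e_i+e_j+e_k)\neq0$ for three distinct colours, some colour graph contains a triangle and some representation has no isometric dilation. This holds whatever the commutation relations are.

\section{Isometric dilations up to similarity}

Let $\Pol^1$ be $\Pol$ with a unit adjoined in degree $0$, and extend representations unitally. For a rectangular matrix $x$ over $\Pol^1$ put $\|x\|_{\iso}=\sup_V\|V(x)\|$, the supremum being taken over all isometric representations.

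\begin{lem}\label{cb}
Suppose that $N\in\bn$ and $\be(N(e_i+e_j+e_k))=0$ for all distinct $i,j,k$. Then $\|T(x)\|\leq(2N+1)^r\|x\|_{\iso}$ for every representation $T$ and every matrix $x$ over $\Pol^1$.
\end{lem}

\begin{proof}
Let $u\subset\oner$ have at most two elements, and view $\bn_0^u$ as a subsemigroup of $\Nr$. We first show that
\begin{equation}\label{face}
\|T(x)\|\leq\|x\|_{\iso}
\end{equation}
if, for some $m\in\Nr$, all degrees occurring in $x$ lie in $m+\bn_0^u$.

Let $m=0$. By Theorem \ref{exact} the restriction of $T$ to $\bn_0^u$ has an isometric dilation $W$ on some $\Kil$ (for empty $u$ take $\Kil=\Hil$). Let $p,q$ run over the elements of $\Nr$ which vanish on $u$, and $n$ over $\bn_0^u$. The maps
\[E_{q+p}W_n:E_{q+n}(E_p\Kil)\to E_{q+p}\Kil\]
define an isometric representation $V$ of $\be$ on $\bigoplus_pE_p\Kil$. Its restriction to $\bn_0^u$ contains $W$ as the summand $p=0$. So $\|T(x)\|\leq\|W(x)\|\leq\|V(x)\|$.

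Let $m\neq0$. By density we may assume that $x=\sum_{a=1}^l\xi_ay_a$, where $\xi_a\in\be(m)$ and the $y_a$ are matrices over $\Pol$ with degrees in $\bn_0^u$. Let $\beta\in M_l(\alg)$ be the positive square root of $(\langle\xi_a,\xi_b\rangle)_{a,b}$, and let $y'$ be the block column with entries $\sum_b\beta_{ab}y_b$. As $T_m$ is a contraction, $(T(\xi_a)^*T(\xi_b))_{a,b}\leq T(\beta)^2$, with equality for isometric representations. By the previous case, $\|T(x)\|\leq\|T(y')\|\leq\|y'\|_{\iso}=\|x\|_{\iso}$. This proves \eqref{face}.

If $V$ is an isometric representation, then so is $(\lambda^nV_n)_n$ for $\lambda\in\bt^r$. By averaging, the projection $Q_{i,l}$ onto the degrees with $n_i=l$ is contractive for $\|\cdot\|_{\iso}$. Hence the projection $Q_i=\mathrm{id}-\sum_{l<N}Q_{i,l}$ onto the degrees with $n_i\geq N$ has norm at most $N+1$. Expand
\[x=\prod_{i=1}^r\Big(Q_i+\sum_{l<N}Q_{i,l}\Big)x.\]
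The terms with three or more factors $Q_i$ vanish by the hypothesis, and \eqref{face} applies to all the others. Their norms add up to at most $(2N+1)^r\|x\|_{\iso}$.
\end{proof}

In the opposite direction we use the following theorem.

\begin{tw}[\cite{Tri}]\label{triple}
For every $C>0$ there are commuting contractions $t_1,t_2,t_3$ on a Hilbert space and a scalar polynomial $p$ in three variables such that $\|p(t)\|>C\|p\|_\infty$.
\end{tw}

Taking a direct sum, we fix for the rest of the paper one commuting triple of contractions $t$, acting on a Hilbert space $\Gil$, such that $\sup_p\|p(t)\|/\|p\|_\infty=\infty$.

\begin{lem}\label{folner}
Let $s$ be a commuting triple of contractions. Suppose that for each $N$ there is a vector $\zeta$ such that the vectors $s^n\zeta$, $n\in\{0,\ldots,N\}^3$, are orthonormal. Then $\|p(s\ot t)\|\geq\|p(t)\|$ for all polynomials $p$, where $s\ot t=(s_i\ot t_i)_i$.
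\end{lem}

\begin{proof}
Let $\eta_N=(N+1)^{-3/2}\sum_ns^n\zeta$, and let $\eta'$ be the part of this sum with $n_i<N$. Both $\eta'$ and $s_i\eta'$ lie at distance $(N+1)^{-1/2}$ from the unit vector $\eta_N$. Thus $\|s_i\eta_N-\eta_N\|\to0$, and $p(s\ot t)(\eta_N\ot h)-\eta_N\ot p(t)h\to0$ for each $h\in\Gil$.
\end{proof}

\begin{tw}\label{similar}
For a product system $\be$ of $C^*$-correspondences over $\Nr$ the following are equivalent:
\begin{enumerate}
\item every representation of $\be$ is similar to a representation which has an isometric dilation;
\item there is $N\in\bn$ such that $\be(N(e_i+e_j+e_k))=0$ for all distinct $i,j,k$.
\end{enumerate}
In this case the similarity $S$ can be chosen with $\|S\|\|S^{-1}\|\leq(2N+1)^r$.
\end{tw}

\begin{proof}
Assume (ii) and let $T$ be a representation on $\Hil$. Taking a large direct sum, choose an isometric representation $W$ with $\|W(x)\|=\|x\|_{\iso}$ for all matrices $x$. By Lemma \ref{cb}, $W(x)\mapsto T(x)$ is a unital homomorphism on $W(\Pol^1)$ of completely bounded norm at most $(2N+1)^r$. By Paulsen's similarity theorem (\cite[Theorem 9.1]{Pau}) there is $S$, with the stated bound, such that $W(x)\mapsto T'(x):=ST(x)S^{-1}$ is completely contractive. Arveson's dilation theorem (\cite[Corollary 7.7]{Pau}) gives a $^*$-representation $\pi$ of $C^*(W(\Pol^1))$ on some $\Kil\supset\Hil$ with $T'(x)=P_\Hil\pi(W(x))|_\Hil$.

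In particular $T'|_\alg$ is a nondegenerate $^*$-representation. So $\Hil$ reduces $\pi(W(\alg))$ and lies in its essential subspace $\Kil_0$. The correspondences being essential, $\pi\circ W$ restricts to an isometric representation $V$ on $\Kil_0$. The maps $T'_n=P_\Hil V_n|_{E_n\Hil}$ are contractions, so $T'$ is a representation of $\be$. It has an isometric dilation by Lemma \ref{limit}, applied to a constant sequence.

For the converse we follow \cite{Sha} in associating to a representation $T$ on $\Hil$ commuting contractions $\wh T_i$ on $\bigoplus_mE_m\Hil$. On the summand $E_m\Hil$ the operator $\wh T_i$ is zero if $m_i=0$, and otherwise it is
\[E_{m-e_i}T_i:E_m\Hil\to E_{m-e_i}\Hil.\]
If $V$ is an isometric representation on $\Kil$, the isometry $\bigoplus_mV_m:\bigoplus_mE_m\Kil\to\ell^2(\Nr;\Kil)$ intertwines $\wh V_i$ with the $i$-th backward shift. Hence $\|p(\wh V)\|\leq\|p\|_\infty$ for all $p$. If $V$ dilates $T'$, then $\bigoplus_mE_mP_\Hil$ intertwines $\wh V$ with $\wh{T'}$, so the same inequality holds for $\wh{T'}$. A similarity $S$ between $T$ and $T'$ is a morphism of the underlying $\alg$-spaces, and $\bigoplus_mE_mS$ is a similarity between $\wh T$ and $\wh{T'}$. Thus (i) implies that for each $T$ there is $C$ with
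\begin{equation}\label{pb}
\|p(\wh T)\|\leq C\|p\|_\infty\quad\text{for all }p.
\end{equation}

If (ii) fails, then, as there are finitely many triples of colours, we may assume that $\be(N(e_1+e_2+e_3))\neq0$ for all $N$. Let $L$ be a Fock representation, acting on $\Kil$. Any unit vector of the nonzero space $E_{N(e_1+e_2+e_3)}\Kil$ serves as $\zeta$ in Lemma \ref{folner} for $s=(\wh L_1,\wh L_2,\wh L_3)$. For $T=L\ot t$ we have $\wh T_i=\wh L_i\ot t_i$. So $\|p(\wh T_1,\wh T_2,\wh T_3)\|\geq\|p(t)\|$ for all $p$, and \eqref{pb} is false.
\end{proof}

\section{The von Neumann inequality with respect to the creation operators}

Call $\be$ \emph{finite} if $\alg=\bc^d$ and all $\be(n)$ are finite-dimensional. Let $\delta_1,\ldots,\delta_d$ be the minimal projections of $\alg$, and define $d\times d$ matrices by
\[M_n(u,v)=\dim\delta_u\be(n)\delta_v.\]
Then $M_{m+n}=M_mM_n$. A finite system is \emph{strongly connected} if $M_1,\ldots,M_r$ are nonzero and their sum is irreducible. Throughout this section $\be$ is finite and strongly connected.

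Let $\Omega=(1,\ldots,1)\in\bc^d$ and $\Xil_n=E_n\bc^d$. The map $\xi\mapsto\xi\ot\Omega$ identifies $\be(n)$ with $\Xil_n$ as a left module. The Hilbert space norm, denoted by $\|\xi\|_2$, dominates the module norm. The Fock representation $L$ acts on $\bigoplus_n\Xil_n$ by left multiplication.

The first part of the next lemma is standard Perron--Frobenius theory; compare \cite{HLRS}.

\begin{lem}\label{perron}
There are $\rho_1,\ldots,\rho_r\geq1$ and $C\geq1$ such that for each $n$ all row sums and column sums of $M_n$ lie between $C^{-1}\rho^n$ and $C\rho^n$. Moreover $\rho_i=1$ if and only if $M_i$ is a permutation matrix. In that case there are $y\in\be(e_i)$ with $\langle y,y\rangle=1$ and a degree preserving automorphism $\alpha$ of $\Pol$ such that
\[y\xi=\alpha(\xi)y,\qquad\alpha(y)=y,\qquad\langle\alpha(\xi),\alpha(\eta)\rangle=\alpha(\langle\xi,\eta\rangle)\qquad(\xi,\eta\in\be(n)).\]
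\end{lem}

\begin{proof}
Let $g,g'$ be the strictly positive left and right Perron vectors of $\sum_iM_i$. The Perron eigenvalue is simple and the matrices commute, so $gM_i=\rho_ig$ and $M_ig'=\rho_ig'$ for some $\rho_i>0$. This gives the bounds, and shows that no $M_i$ has a zero row or column. Summing the coordinates of $gM_i=\rho_ig$ we see that $\rho_i\geq1$, with equality exactly when all row sums equal $1$, that is, when $M_i$ is a permutation matrix.

In that case let $y$ be the sum of unit vectors chosen in the one-dimensional spaces $\be(e_i)\delta_v$. Then $\be(e_i)=y\alg=\alg y$, and $c\mapsto\langle y,cy\rangle$ permutes the coordinates of $\alg$. Hence $\xi\mapsto y\xi$ and $\xi\mapsto\xi y$ are isometric bijections of $\be(n)$ onto $\be(n+e_i)$, and the first formula defines an automorphism fixing $y$. The last formula follows from $\langle\xi,\eta\rangle=\langle y\xi,y\eta\rangle=\langle y,\langle\alpha(\xi),\alpha(\eta)\rangle y\rangle$.
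\end{proof}

\begin{lem}\label{finite}
Let $n,n'\in\Nr$, $f=(n-n')_+$ and $f'=(n'-n)_+$. Let $F$ be a linear combination of operators $L(\eta)^*L(\eta')$ with $\eta\in\be(n)$, $\eta'\in\be(n')$. Then $F\Xil_f\subset\Xil_{f'}$ and $\|F\|=\|F|_{\Xil_f}\|$. Moreover $F$ is a finite sum of operators $L(\zeta')L(\zeta)^*$ with $\zeta\in\be(f)$, $\zeta'\in\be(f')$.
\end{lem}

\begin{proof}
The operator $F$ vanishes on $\Xil_p$ unless $p\geq f$. Since $n'+f=n+f'$, its restriction to $\Xil_f$ is a right module map $c:\be(f)\to\be(f')$. For $p\geq f$ it acts on $\Xil_p=\be(f)\ot\Xil_{p-f}$ as $c\ot I$, and different $p$ give orthogonal images. This proves the norm formula. For the last claim write $c$ as a finite sum of maps $\zeta'\langle\zeta,\cdot\rangle$.
\end{proof}

\subsection*{Two directions of exponential growth}

We need the matrix bounded differences inequality of J.\,Tropp (\cite[Corollary 7.5]{Tro}, applied to the selfadjoint matrix with off-diagonal blocks $F$ and $F^*$). Let $F$ be a $d_1\times d_2$ random matrix with mean zero which is a function of $q$ independent variables. If changing any one variable changes $F$ by at most $\kappa$ in norm, then for $\tau>0$
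\begin{equation}\label{tropp}
\operatorname{Prob}(\|F\|\geq\tau)\leq(d_1+d_2)\exp\big(-\tau^2/(8q\kappa^2)\big).
\end{equation}

The idea of the next proof is to turn one colour into another at the right end of a tensor. This operation commutes with left multiplication, so it yields a representation which identifies elements of many different degrees. If it is chosen at random, the Fock representation keeps these elements almost orthogonal. Random diagonal unitaries play a related role in the bounds for programmable quantum processors in \cite{KPP}.

\begin{tw}\label{growth}
Suppose that $\rho_1,\rho_2>1$. There are an isometric representation $V$ of $\be$, a constant $K$ and elements $x_N\in\Pol$, $N\in\bn$, of total degree at most $KN^2$, such that
\[\|L(x_N)\|\leq\sqrt{N+2},\qquad\|V(x_N)\|\geq(N+1)/\sqrt d.\]
\end{tw}

\begin{proof}
It suffices to construct a representation for each $N$ separately and take the direct sum. Fix $N$ and an integer $b\geq1$, to be specified at the end. Put $D=\rho_2^b$ and $\gamma=C^2\rho_1$, with $C$ as in Lemma \ref{perron}. Let $a$ be the least integer with $\rho_1^a\geq C^2D$, so that $\rho_1^a\leq\gamma D$. Write $[k,l]=kae_1+lbe_2$.

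We have $\dim\delta_u\Xil_{[0,1]}\leq CD\leq\dim\delta_u\Xil_{[1,0]}$ for each $u$. So there is an isometric morphism $\Xil_{[0,1]}\to\Xil_{[1,0]}$. Write it as a sum of rank one partial isometries $w_1,\ldots,w_q$ which are morphisms with mutually orthogonal initial spaces; here $q\leq dCD$. For $\varepsilon\in\bt^q$ the map $w=\sum_s\varepsilon_sw_s$ is again an isometric morphism. For $n\in\Nr$ with $n_2\geq b$ define
\[\Theta=E_{n-be_2}w:\Xil_n\to\Xil_{n+ae_1-be_2}.\]
This is an isometry, and $\Theta(\xi\zeta)=\xi\,\Theta\zeta$ for homogeneous $\xi\in\Pol$ and $\zeta\in\Xil_n$.

\emph{The representation.} Put $\Hil=\bigoplus_{n_2<b}\Xil_n$. For every $n$ let $R:\Xil_n\to\Hil$ be the isometry $\Theta^{\lfloor n_2/b\rfloor}$. Then $R\Theta=R$ and $R(\xi\,R\zeta)=R(\xi\zeta)$. Hence the formula $V(\xi)\zeta=R(\xi\zeta)$ is multiplicative in $\xi$. For fixed $p$, the map $R$ sends different summands of $E_p\Hil=\bigoplus_{n_2<b}\Xil_{p+n}$ into different summands of $\Hil$. Indeed, two distinct degrees with second coordinates in $[0,b)$ cannot differ by a multiple of $ae_1-be_2$. So $V$ is an isometric representation.

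\emph{The element.} Let $Q=\dim\Xil_{[0,N]}$, so that $D^N/C\leq Q\leq dCD^N$. Choose an orthonormal basis $(\beta_\mu)_{\mu=1}^Q$ of $\Xil_{[0,N]}$ such that $\beta_\mu=\delta_{v(\mu)}\beta_\mu$ for suitable $v(\mu)$. Let $m$ be the least multiple of $e_1$ with $\rho^m\geq CQ$. Each $\be(m)\delta_v$ has dimension at least $Q$, so there are mutually orthogonal $\eta_\mu\in\be(m)$ with $\langle\eta_\mu,\eta_\mu\rangle=\delta_{v(\mu)}$. For $0\leq k\leq N$ put
\[U_k=\Theta^k:\Xil_{[0,N]}\to\Xil_{[k,N-k]},\qquad\xi_k=Q^{-1/2}\sum_\mu\eta_\mu\,(U_k\beta_\mu),\]
and let $x_N=\sum_{k=0}^N\xi_k$. Then $\|\xi_k\|_2=1$, and $\Theta\xi_k=\xi_{k+1}$ for $k<N$. Therefore
\[V(x_N)\Omega=\sum_kR\xi_k=(N+1)R\xi_0.\]
As $\|\Omega\|_2=\sqrt d$, the lower bound holds for every $\varepsilon$.

\emph{The Fock norm.} Fix $k<l$. For linear maps $U:\Xil_{[0,N]}\to\Xil_{[k,N-k]}$ and $U':\Xil_{[0,N]}\to\Xil_{[l,N-l]}$ put
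\[\Phi(U,U')=\frac1Q\sum_\mu L(U\beta_\mu)^*L(U'\beta_\mu).\]
This sum does not depend on the orthonormal basis used. Choosing a basis adapted to the kernel of $U$ or of $U'$, we get
\begin{equation}\label{rank}
\|\Phi(U,U')\|\leq\|U\|\,\|U'\|\,\min\{\rank U,\rank U'\}/Q.
\end{equation}
By the choice of the elements $\eta_\mu$,
\[F_{kl}(\varepsilon):=L(\xi_k)^*L(\xi_l)=\Phi(U_k,U_l).\]
Let $\varepsilon$ be uniformly distributed on $\bt^q$. Since $F_{kl}(\lambda\varepsilon)=\lambda^{l-k}F_{kl}(\varepsilon)$ for $\lambda\in\bt$, the mean of $F_{kl}$ is zero.

Both $U_k$ and $U_l$ are products of at most $N$ factors $E_nw$ with $n$ of the form $[j,N-1-j]$. The rank of $E_nw_s$ is a column sum of $M_n$, hence at most $C\gamma^ND^{N-1}$. Changing one coordinate $\varepsilon_s$ therefore changes each of $U_k,U_l$ by an operator of norm at most $2$ and rank at most $NC\gamma^ND^{N-1}$. By \eqref{rank} it changes $F_{kl}$ by at most
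\[\kappa=4NC^2\gamma^N/D.\]
By Lemma \ref{finite} the norm of $F_{kl}$ equals that of its restriction $\Xil_{[0,l-k]}\to\Xil_{[l-k,0]}$. Both these spaces have dimension at most $dC(\gamma D)^N$. Apply \eqref{tropp} to the restriction, with $\tau=(N+1)^{-2}$. The probability that $\|F_{kl}\|\geq\tau$ for some $k<l$ is at most
\[(N+1)^2\,dC(\gamma D)^N\exp\Big(-\frac{D}{128\,dC^5\gamma^{2N}(N+1)^6}\Big).\]
Now take $b=b_0N$. The logarithm of the factor in front of the exponential is at most $C'b_0N^2$, and the fraction is at least $(\rho_2^{b_0}/C')^N$, where $C'$ depends only on $\be$. So for a large $b_0$, independent of $N$, the probability is less than $1$. For a suitable $\varepsilon$ we obtain
\[\|L(x_N)\|^2\leq\sum_k\|L(\xi_k)\|^2+2\sum_{k<l}\|F_{kl}\|\leq N+2.\]
Finally $a,b=O(N)$ and $|m|=O(N^2)$, which gives the bound on the degree.
\end{proof}

\subsection*{The dichotomy}

We recall the Poisson transform of \cite[Theorem 3.2]{Ska}. Suppose that the operators $L(\xi)L(\eta)^*$ span a dense subspace of $C^*(L(\Pol))$, which is the case here by Lemma \ref{finite}. Let $T$ be a representation such that
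\[\Delta_s(T)=\sum_{n\leq e_1+\cdots+e_r}(-s^2)^{|n|}T_nT_n^*\geq0\]
for all $s<1$ close to $1$. Then there is a unital completely positive map sending $L(\xi)L(\eta)^*$ to $T(\xi)T(\eta)^*$. In particular $\|T(x)\|\leq\|L(x)\|$ for all matrices $x$ over $\Pol$.

For $d=1$ the implication (iii)$\Rightarrow$(i) below is known; see \cite{And}, \cite{Poa} and \cite{DaK}.

\begin{tw}\label{fock}
For a finite strongly connected product system $\be$ over $\Nr$ the following are equivalent:
\begin{enumerate}
\item $\|T(x)\|\leq\|L(x)\|$ for every representation $T$ and every matrix $x$ over $\Pol$;
\item for every representation $T$ there is $C_T$ such that $\|T(x)\|\leq C_T\|L(x)\|$ for all $x\in\Pol$;
\item either $r=1$, or $r=2$ and one of $M_1,M_2$ is a permutation matrix.
\end{enumerate}
\end{tw}

\begin{proof}
Clearly (i) implies (ii). Assume (iii). By Theorem \ref{exact} it suffices to prove (i) for an isometric representation $V$ on $\Kil$. If $r=1$, then $\Delta_s(V)\geq0$ and the Poisson transform applies.

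Let $r=2$, let $M_2$ be a permutation matrix, and take $y$ and $\alpha$ from Lemma \ref{perron}. The isometry $V(y)$ intertwines the isometric representations $V\circ\alpha^k$ and $V\circ\alpha^{k+1}$. Hence the inductive limit of $\Kil\to\Kil\to\cdots$, with connecting maps $V(y)$, carries an isometric representation $W$ which restricts to $V\circ\alpha^k$ on the $k$-th copy of $\Kil$, $k\geq0$. The operator $W(y)$ maps the $(k+1)$-st copy onto the $k$-th, so it is unitary. Thus $W_2$ is unitary and
\[\Delta_s(W)=(1-s^2)(I-s^2W_1W_1^*)\geq0.\]
Therefore $\|V(x)\|\leq\|W(x)\|\leq\|L(x)\|$, and (i) holds.

Suppose now that (iii) fails. If two of the numbers $\rho_i$ exceed $1$, then (ii) fails by Theorem \ref{growth}. Otherwise $r\geq3$ and we may assume that $\rho_1=\rho_2=1$. Take the corresponding $y_1,\alpha_1$ and $y_2,\alpha_2$ from Lemma \ref{perron}. As $M_3$ has no zero column, there is also $y_3\in\be(e_3)$ with $\langle y_3,y_3\rangle=1$.

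A linear isometry of a finite-dimensional space has positive powers arbitrarily close to the identity. Given $k\in\bn$, choose $a\geq1$ such that $\alpha_1^a$ moves $y_3$ by less than $1/k$. Then choose $b\geq1$ such that $\alpha_2^b$ moves both $y_1^a$ and $y_3$ by less than $1/k$. The isometries $L(y_1^a)$, $L(y_2^b)$, $L(y_3)$ commute up to $1/k$ in norm. Their ultraproducts, along a free ultrafilter on the indices $k$, form a commuting triple of isometries $s$. The vectors $d^{-1/2}s^n\Omega$ are orthonormal, because for each $k$ they are represented by unit vectors of different degrees.

On $\Gil\ot\bc^a\ot\bc^b$ there are commuting contractions $t'_1,t'_2,t'_3$ with
\[(t_1')^a=t_1\ot I,\qquad(t_2')^b=t_2\ot I,\qquad t_3'=t_3\ot I.\]
For $t_1'$ take the cyclic shift of $\bc^a$ with one weight equal to $t_1$ and the other weights equal to $I$, and similarly for $t_2'$. Put $T^{(k)}=L\ot t'$ and $T=\bigoplus_kT^{(k)}$. For a polynomial $p(z)=\sum_np_nz^n$ let $x_k=\sum_np_ny_1^{an_1}y_2^{bn_2}y_3^{n_3}$. If (ii) were true, Lemma \ref{folner} would give, with limits along the ultrafilter,
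\[\|p(t)\|\leq\|p(s\ot t)\|\leq\lim_k\|T^{(k)}(x_k)\|\leq C_T\lim_k\|L(x_k)\|=C_T\|p(s)\|.\]
Commuting isometries extend to commuting unitaries, so $\|p(s)\|\leq\|p\|_\infty$. This contradicts the choice of $t$.
\end{proof}

The case $d=1$, $r=2$ of Theorem \ref{growth} concerns the unitary commutation relations studied in \cite{DPY}.

\begin{cor}
Let $m,n\geq2$ be integers and let $u$ be any unitary $mn\times mn$ matrix. There are row isometries $[A_1\cdots A_m]$ and $[B_1\cdots B_n]$ satisfying
\[A_iB_j=\sum_{i',j'}u_{(i,j),(i',j')}B_{j'}A_{i'}\]
such that the homomorphism sending the creation operators to the $A_i$ and $B_j$ is unbounded. In particular the canonical map from the universal tensor algebra $\mathcal T_+(X_u)$ to the Fock space algebra $\mathcal A_u$ of \cite{DPY} is never an isomorphism of Banach algebras.
\end{cor}

\section{Applications to families of contractions associated to higher-rank graphs}

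Let $\La$ be a rank-$r$ graph (\cite{KuP}), with vertex set $\La^0$ and with $\La^n$ denoting the set of paths of shape $n$. Its product system $\be(\La)$ (\cite{RaS}) has coefficient algebra $c_0(\La^0)$. The fibre over $n$ is the completion of the finitely supported functions on $\La^n$, on which $c_0(\La^0)$ acts on the left through the range map and on the right through the source map.

A \emph{$\La$-contraction} is a family of operators $(V_\lambda)_{\lambda\in\La}$ such that $V_\lambda V_\mu$ equals $V_{\lambda\mu}$ for composable paths and $0$ otherwise, $\sum_{\lambda\in\La^n}V_\lambda V_\lambda^*\leq I$ for each $n$, and the vertices give projections. We normalise these projections to have sum $I$. By \cite[Lemma 4.5]{Ska} such families correspond to the representations of $\be(\La)$. By \cite[Theorem 4.2]{RaS} the isometric representations correspond to the \emph{Toeplitz families}, in which also $V_\lambda^*V_\lambda=V_{s(\lambda)}$, where $s(\lambda)$ is the source of $\lambda$. A Toeplitz family $W$ dilates a $\La$-contraction $V$ on $\Hil$ if $W_\lambda^*|_\Hil=V_\lambda^*$ for all $\lambda$.

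For $v\in\La^0$ let $\Gamma_v$ be the graph on $\oner$ in which distinct $i$ and $j$ are joined when $v$ is the range of a path of shape $e_i+e_j$.

\begin{tw}\label{graphs}
Let $\La$ be a rank-$r$ graph.
\begin{enumerate}
\item Every $\La$-contraction dilates to a Toeplitz family if and only if each $\Gamma_v$ is a forest.
\item Every $\La$-contraction is similar to one which dilates to a Toeplitz family if and only if, for some $N$, there are no paths of shape $N(e_i+e_j+e_k)$ with $i,j,k$ distinct.
\item Let $\La$ be strongly connected, with each $\La^n$ finite and nonempty. Every $\La$-contraction defines a bounded homomorphism on the algebra generated by the creation operators on $\ell^2(\La)$ if and only if $r=1$, or $r=2$ and one of the coordinate matrices is a permutation matrix. All these homomorphisms are then completely contractive.
\end{enumerate}
\end{tw}

\begin{proof}
In $c_0(\La^0)^{**}=\ell^\infty(\La^0)$ the projection $z_n$ is the indicator function of the set of ranges of paths in $\La^n$. So the colour graphs of $\be(\La)$ are exactly the graphs $\Gamma_v$. The fibre over $n$ is zero precisely when $\La^n$ is empty, and in (iii) the $M_i$ are the coordinate matrices of $\La$. Apply Theorems \ref{exact}, \ref{similar} and \ref{fock}.
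\end{proof}

For a nonempty graph without sources both (i) and (ii) reduce to $r\leq2$. In general they differ, and neither (i) nor its failure is preserved by reversing the arrows.

\begin{exa}
Let $\Gamma$ be a simple graph on $\oner$. Let $\Sigma$ be the set of those $n\in\Nr$ whose support is empty, a vertex or an edge of $\Gamma$. Define a rank-$r$ graph $\La_\Gamma$ with vertex set $\Sigma$ and with one path of range $m$, source $n$ and shape $n-m$ for each pair $m\leq n$ in $\Sigma$. Each $\Gamma_m$ is a subgraph of $\Gamma_0=\Gamma$. So all $\La_\Gamma$-contractions dilate if and only if $\Gamma$ is a forest. No path involves three colours, so they always dilate after a similarity of condition number at most $3^r$.

If $\Gamma$ is a cycle of length $r$, then And\^o's theorem fails for $\La_\Gamma$, although it holds for each graph obtained by deleting one colour. In the opposite graph of $\La_\Gamma$ every colour graph has at most one edge, so there And\^o's theorem holds for every $\Gamma$.
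\end{exa}

\end{document}
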